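\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\PNIE}{\mathrm{PNIE}}
\newcommand{\PNDE}{\mathrm{PNDE}}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{\Large\bf Sharp identification in causal mediation analysis across principal strata without principal ignorability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study natural mediation effects within the principal strata of a post-treatment event. Cheng and Li identified these effects by combining ignorability of the mediator with monotonicity and principal ignorability. We determine the exact identified set when the last two assumptions are dropped, or weakened by any amount, and recover their formula as a special case. The underlying optimization problem is not convex. For a continuous mediator it nevertheless has an exact finite-dimensional dual. For a discrete mediator it is NP-hard, and the dual is accurate up to a multiple of the largest atom. Under monotonicity alone, we give explicit bounds, and we characterize the observed laws at which principal ignorability can be deleted without loss and those at which the complier cross-world mean is left unrestricted. We also construct a cross-fitted estimator of the bounds that is asymptotically normal under a product-rate condition.
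\end{abstract}

\section{Introduction}

\subsection{Background and motivation}

Natural indirect and direct effects divide the effect of a treatment ($Z$) on an outcome ($Y$) into a part transmitted by a mediator ($M$) and a remainder \citep{imai2010}. Often an event ($D$) takes place between the treatment and the mediator. Its two potential values sort the population into principal strata \citep{frangakis2002}, and the mechanism may differ from one stratum to another. \citet{cheng2023} identified the natural effects within each stratum and constructed multiply robust estimators for them.

Their identification theorem depends on principal ignorability: given covariates, stratum membership must be unrelated to the potential mediators and outcomes. Both of their applications leave room to doubt this.

\begin{example}\label{ex:jobs}
(Noncompliance) In the JOBS II trial, $D$ is attendance at a job-search workshop, $M$ is sense of mastery, and $Y$ is depression. Unrecorded traits that lead a person to attend could also raise that person's sense of mastery without any workshop. Compliers and never-takers would then have different mediator distributions under control.
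\end{example}

\begin{example}\label{ex:lares}
(An intercurrent event) In the WHO-LARES study, $Z$ is damp housing, $D$ is a related illness, $M$ is perceived control over one's home, and $Y$ is depression. People who would be ill in any dwelling may be frailer than those made ill by dampness, and frailty may affect both $M$ and $Y$.
\end{example}

One would therefore like to know exactly what the data say about principal natural effects when principal ignorability fails.

\subsection{Prior work and our contribution}

Nonparametric point identification has followed two routes. One is the exclusion restriction \citep{angrist1996}, which \citet{yamamoto2013} combined with ignorability of the mediator among compliers. The other is principal ignorability \citep{cheng2023}, or the stronger model with independent errors \citep{tchetgen2014,rudolph2022}. \citet{miles2017} and \citet{levis2026} obtained sharp bounds for the independent-errors model without monotonicity, but that model still implies principal ignorability. The sensitivity analysis of \citet{cheng2023} requires the departure from principal ignorability to be a known function of the mediator and covariates.

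Without a mediator, sharp bounds follow from trimming the outcome distribution \citep{horowitz1995,zhang2003,lee2009}. \citet{chen2026} and \citet{park2026} recently gave sharp bounds under limited violations of principal ignorability. Closest in structure is \citet{ohnishi2026}, who uses a mixture representation to bound effects when a second treatment is ignorable given the stratum. A natural effect poses a further difficulty. It integrates an unidentified regression from one arm against an unidentified mediator distribution from the other, and the regression can be distorted most at mediator values where the stratum is rare.

We extend Theorem 1 of \citet{cheng2023} to an exact description of the identified set under any pointwise restriction on the latent law, including no restriction (Theorem \ref{thm:set}). Monotonicity, principal ignorability, and positivity of the event and mediator all become optional. We then solve the resulting nonconvex problem for continuous mediators, bound the error of this solution for other mediators, and prove that the discrete problem is NP-hard (Theorem \ref{thm:dual} and Proposition \ref{prop:hard}). Under monotonicity, we derive explicit bounds and necessary and sufficient conditions for the Cheng--Li formulas for indirect effects to hold without principal ignorability (Theorems \ref{thm:explicit} and \ref{thm:extremes}). Theorem \ref{thm:est} treats estimation.

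The convexification behind Theorem \ref{thm:dual} is due to \citet{aumann1965} and \citet{aumannperles1965}; \citet{beresteanu2011} used it for other partially identified models. Our treatment of atoms follows the approach of \citet{aubin1976} to duality gaps.

\section{Notation, causal estimands and identification}\label{sec:id}

We observe independent copies of $O=(X,Z,D,M,Y)$. The covariates $X$ and mediator $M$ take values in Borel spaces, $Z$ is binary, and $D$ has $J<\infty$ levels. All outcomes, observed or potential, lie in $[0,1]$. Let $D_z$, $M_z$ and $Y_{zm}$ be the potential values, with the event left at its natural value in the last two. We take $Y_{zm}=y_z(m,\epsilon)$ for a measurable function $y_z$ and a unit-level random element $\epsilon$.

The principal stratum is $U=(D_1,D_0)$, with generic value $u=d_1d_0$ and principal score $e_u(x)=\Prob(U=u\mid X=x)$. The principal natural indirect and direct effects are defined by
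\[
\theta_u^{(zz')}=\E[Y_{zM_{z'}}\mid U=u],\qquad
\PNIE_u=\theta_u^{(11)}-\theta_u^{(10)},\qquad
\PNDE_u=\theta_u^{(10)}-\theta_u^{(00)}.
\]
Their averages over strata are the population natural effects. An argument $x$, as in $\PNIE_u(x)$, indicates further conditioning on $X=x$.

We call $\{Z=z,D=d\}$ the \emph{cell} $(z,d)$; it contains the strata with $d_z=d$. Write $\pi_z(x)=\Prob(Z=z\mid X=x)$ and $p_{zd}(x)=\Prob(D=d\mid Z=z,X=x)$. Within a cell, let $r_{zd}(m,x)$ be the conditional density of $M$ with respect to a $\sigma$-finite measure $\nu$, and let $F_{zd}(\cdot\mid m,x)$ be the conditional law of $Y$, with mean $\mu_{zd}(m,x)$. Put $q_{zd}=p_{zd}r_{zd}$. The mediator, which may be a vector, is \emph{continuous} if $\nu$ has no atoms. We often omit the arguments $(m,x)$.

\begin{assumption}\label{a:cons}
(Consistency) $(D,M,Y)=(D_Z,M_Z,Y_{ZM_Z})$.
\end{assumption}

\begin{assumption}\label{a:trt}
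(Ignorable treatment) $Z\indep(U,M_0,M_1,\epsilon)\mid X$, and $0<\pi_1(X)<1$.
\end{assumption}

\begin{assumption}\label{a:med}
(Ignorable mediator within strata) $M_z\indep\epsilon\mid U,X$ for $z=0,1$.
\end{assumption}

These are Assumptions 1, 2 and 5 of \citet{cheng2023}, with treatment positivity, stated jointly over potential values so as to accommodate continuous mediators. They allow the stratum to confound the mediator and outcome arbitrarily. Any further knowledge is expressed through
\[
g_{zu}(m,x)=e_u(x)f_{M_z\mid U,X}(m\mid u,x),\qquad
h_{zu}(m,x)=\E[Y_{zm}\mid U=u,X=x].
\]
Collect these into $v=(g_{zu},h_{zu})_{z,u}$, and write $e=(e_u)_u$.

\begin{assumption}\label{a:opt}
(Optional restrictions) For some versions of these functions, $v(m,x)\in\mathcal R(m,x,e(x))$ almost everywhere. Here $\mathcal R$ is a given set-valued map with Borel graph and closed, possibly empty, values.
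\end{assumption}

Assumption \ref{a:opt} is void when $\mathcal R$ is the whole space. For binary $D$, \emph{monotonicity} is imposed by making $\mathcal R$ empty unless $e_{01}=0$; \emph{strong monotonicity} also requires $e_{11}=0$. To limit the departure from principal ignorability, one may require
\begin{equation}\label{eq:gamma}
g_{zu}/e_u\le\Gamma_M\,g_{zu'}/e_{u'},\qquad h_{zu}\le\Gamma_Y\,h_{zu'}
\end{equation}
whenever $u$ and $u'$ have positive scores and share a cell in arm $z$. This bounds the confounding functions that \citet{cheng2023} take as known. Their principal ignorability implies \eqref{eq:gamma} with $\Gamma_M=\Gamma_Y=1$. An infinite value means that the corresponding inequality is omitted.

The data restrict $v$ as well. Let $\mathcal K(m,x,e)$ be the compact set of $v\in\mathcal R(m,x,e)$ with $g_{zu}\ge0$ and $0\le h_{zu}\le1$ such that, for every cell $(z,d)$ and every $t\in[0,1]$,
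\begin{equation}\label{eq:local}
\begin{gathered}
\sum_{u:\,d_z=d}g_{zu}=q_{zd},\qquad
\sum_{u:\,d_z=d}g_{zu}h_{zu}=q_{zd}\mu_{zd},\\
\sum_{u:\,d_z=d}g_{zu}(h_{zu}-t)_+\le q_{zd}\int(y-t)_+F_{zd}(\mathrm dy).
\end{gathered}
\end{equation}
Call a pair of measurable functions $(e,v)$ \emph{admissible} if, almost everywhere,
\begin{equation}\label{eq:adm}
v(m,x)\in\mathcal K(m,x,e(x)),\qquad
\int g_{zu}(m,x)\dd\nu(m)=e_u(x)\quad\text{for all }z,u.
\end{equation}

\begin{theorem}\label{thm:set}
(Exact identified set) Under Assumptions \ref{a:cons}--\ref{a:opt}, the pair $(e,v)$ is admissible and
\begin{equation}\label{eq:formula}
\Prob(U=u)\,\theta_u^{(zz')}=\E\int h_{zu}(m,X)\,g_{z'u}(m,X)\dd\nu(m).
\end{equation}
Conversely, every admissible pair arises from a law of the potential values that satisfies Assumptions \ref{a:cons}--\ref{a:opt} and reproduces the observed law.
\end{theorem}

Under monotonicity, $\Gamma_M=\Gamma_Y=1$ and positivity, admissibility determines $e$ and forces $g_{zu}=e_ur_{zd_z}$ and $h_{zu}=\mu_{zd_z}$ in every nonempty stratum. Then \eqref{eq:formula} is the formula in Theorem 1 of \citet{cheng2023}.

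In general, \eqref{eq:formula} must be optimized over an infinite-dimensional set. For weights $w=(w_u^{zz'})$, define
\[
\tau_w=\sum_{z,z',u}w_u^{zz'}\,\Prob(U=u)\,\theta_u^{(zz')},\qquad
\ell_w(v)=\sum_{z,z',u}w_u^{zz'}h_{zu}g_{z'u},
\]
and let $\bar\tau_w$ be the supremum of $\tau_w$ over admissible pairs. The sharp lower bound is $-\bar\tau_{-w}$. Population natural effects have the form $\tau_w$. When the principal scores are identified, so do all principal natural effects and their differences across strata. Define
\begin{equation}\label{eq:dual}
V^*(x,e)=\inf_{\lambda\in\R^{2J^2}}\Biggl[\sum_{z,u}\lambda_{zu}e_u+
\int\max_{v\in\mathcal K(m,x,e)}\Bigl\{\ell_w(v)-\sum_{z,u}\lambda_{zu}g_{zu}\Bigr\}\dd\nu(m)\Biggr],
\end{equation}
with $\max\emptyset=-\infty$, and put $\tau_w^*=\E[\sup_eV^*(X,e)]$. The inner maximization is finite-dimensional and is carried out separately at each mediator value. The minimization over $\lambda$ is convex.

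\begin{theorem}\label{thm:dual}
(Sharp bounds) Suppose that Assumptions \ref{a:cons}--\ref{a:opt} hold.
\begin{enumerate}
\item[(a)] If the mediator is continuous, then $\bar\tau_w=\tau_w^*$ for every $w$. If the principal scores are also identified, then the joint identified set of the $\theta_u^{(zz')}$ is convex and every bound $\bar\tau_w$ is attained.
\item[(b)] For any mediator, $\bar\tau_w\le\tau_w^*$. If each $\mathcal K(m,x,e)$ has a convex projection onto the coordinates $g$, then
\[
\tau_w^*-\bar\tau_w\le2J(J-1)\,\|w\|_1\,\E\Bigl[\sup_{z,m}\Prob(M=m\mid Z=z,X)\Bigr].
\]
\end{enumerate}
\end{theorem}

The condition in (b) holds under \eqref{eq:gamma} for all $\Gamma_M,\Gamma_Y\in[1,\infty]$, with or without monotonicity. Indeed, the constraints on $g$ are linear, and $h_{zu}=\mu_{zd_z}$ is always allowed. The theorem also handles unidentified stratum sizes: by the same proof, for a continuous mediator $\tau_w/\Prob(U=u)$ can exceed $t$ if and only if $\E[\sup_e\{V^*(X,e)-te_u\}]>0$.

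No efficiently computable formula closes the gap in (b) unless $\mathrm P=\mathrm{NP}$.

\begin{proposition}\label{prop:hard}
Let $D$ and $Y$ be binary, let there be no covariates, and let monotonicity be the only optional restriction. Given a rational observed law with a finitely supported mediator, it is NP-hard to decide whether the sharp upper bound on $\PNDE_{11}$ is at least $1/3$.
\end{proposition}

\section{Natural mediation effects under monotonicity alone}\label{sec:mono}

Throughout this section, $D$ is binary, Assumptions \ref{a:cons}--\ref{a:med} hold, and monotonicity is the only optional restriction. The scores of always-takers, never-takers and compliers are then $e_{11}=p_{01}$, $e_{00}=p_{10}$ and $e_{10}=p_{11}-p_{01}$.

A subgroup forming a fraction $s$ of cell $(z,d)$ at $(m,x)$ can have mean outcome $h$ exactly when $(s,h)$ belongs to
\[
\mathcal T_{zd}=\Bigl\{(s,h)\in[0,1]^2:\ \int_0^sF_{zd}^{-1}(t)\dd t\le sh\le\int_{1-s}^1F_{zd}^{-1}(t)\dd t\Bigr\}.
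\]
For a function $A$ of the data, let $\underline T_{zu}\{A\}$ and $\overline T_{zu}\{A\}$ be the means of the lowest and highest fraction $e_u/p_{zd_z}$ of the law of $A$ in cell $(z,d_z)$, given $X=x$.

\begin{theorem}\label{thm:explicit}
In each case below, the identified set is a closed interval. Its endpoints are the averages of the stated conditional endpoints with weight $e_u(X)/\Prob(U=u)$.
\begin{enumerate}
\item[(a)] If the mediator is continuous, the upper endpoints for $\PNIE_u(x)$ and $\PNDE_u(x)$ are, respectively,
\begin{gather*}
\inf_{\alpha,\beta\in\R}\biggl[\alpha-\beta+\frac1{e_u}\int\max_{(s,h)\in\mathcal T_{1d_1}}
\bigl\{(h-\alpha)s\,q_{1d_1}+(\beta-h)_+\,q_{0d_0}\bigr\}\dd\nu\biggr],\\
\inf_{\alpha,\beta\in\R}\biggl[\alpha+\beta+\frac1{e_u}\int\max_{(s,h)\in\mathcal T_{1d_1}}
\Bigl\{q_{0d_0}\!\int(h-y-\beta)_+F_{0d_0}(\mathrm dy)-\alpha s\,q_{1d_1}\Bigr\}\dd\nu\biggr].
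\end{gather*}
The lower endpoints are minus the upper endpoints for the outcome $1-Y$.
\item[(b)] Let $u=00$, or let $u=10$ and $p_{01}\equiv0$. Let the mediator be arbitrary, with $q_{1d_1}>0$ wherever $e_uq_{0d_0}>0$. Then the conditional intervals are
\begin{align*}
\E[Y\mid Z=1,D=d_1,X=x]-\PNIE_u(x)&\in\bigl[\underline T_{0u}\{A\},\ \overline T_{0u}\{A\}\bigr],\\
\PNDE_u(x)&\in\bigl[\underline T_{0u}\{A-Y\},\ \overline T_{0u}\{A-Y\}\bigr],
\end{align*}
where $A=\mu_{1d_1}(M,x)$.
\item[(c)] Let $u=11$, let the mediator be continuous, and let $Y$ be binary. With $\rho=q_{01}(M,x)/q_{11}(M,x)$, the conditional interval is
\[
\theta_{11}^{(10)}(x)\in\bigl[\underline T_{1u}\{Y\rho\},\ 1-\underline T_{1u}\{(1-Y)\rho\}\bigr].
\]
\end{enumerate}
\end{theorem}

Part (b) covers both strata in a one-sided design such as Example \ref{ex:jobs}. It can determine the sign of an indirect effect even when the sign of the total effect is unknown. For illustration, take binary $M$ and $Y$, no covariates, $e_{10}=0.8$, $e_{00}=0.2$, $r_{11}(1)=0.7$, $r_{00}(1)=0.3$, $\mu_{11}(m)=0.3+0.4m$ and $\E[Y\mid Z=0]=0.5$. The complier total effect lies in $[-0.045,0.205]$, whereas $\PNIE_{10}\in[0.13,0.23]$. Principal ignorability would give $\PNIE_{10}=0.16$.

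The next theorem shows when principal ignorability contributes nothing, and when nothing is left without it.

\begin{theorem}\label{thm:extremes}
(a) Suppose that, for almost every $x$, the mediator laws of the nonempty cells are mutually absolutely continuous and are not point masses. Suppose also that $\mathrm{Var}(Y\mid Z,D,M,X)>0$ almost surely. The population natural effects are point identified if and only if, for almost every $x$,
\[
e_{10}e_{11}=0,\quad\text{and}\quad \mu_{11}-\mu_{10}\text{ is almost surely constant in $m$ if }e_{10}e_{00}>0.
\]
The effect $\PNIE_u$ is point identified if and only if, for almost every $x$ with $e_u>0$, we have $e_u=p_{1d_1}$ and either $e_u=p_{0d_0}$ or $\mu_{1d_1}$ is almost surely constant in $m$. In both cases the identified value is given by the formula of \citet{cheng2023}.

(b) Suppose that $\Prob(0<Y<1)=1$ and $\Prob(U=10)>0$. The identified set of $\theta_{10}^{(10)}$ is all of $[0,1]$ if and only if, for almost every $x$, some set $H$ of mediator values satisfies
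\begin{equation}\label{eq:separate}
\int_Hq_{11}\dd\nu\ge e_{10},\qquad\int_{H^c}q_{00}\dd\nu\ge e_{10}.
\end{equation}
For a continuous mediator, such a set exists whenever $e_{10}^2\le e_{11}e_{00}$. This inequality is also necessary when $r_{11}=r_{00}$.
\end{theorem}

By (a), in a one-sided design the population formulas remain valid without principal ignorability precisely when $D$ and $M$ have no additive interaction in the treated arm. This is a condition on the observed law. By (b), stratum proportions close to those reported for Example \ref{ex:lares}, namely $(e_{11},e_{10},e_{00})=(0.51,0.08,0.41)$, would leave $\theta_{10}^{(10)}$ unrestricted for every law of a continuous mediator and outcome. Restrictions such as \eqref{eq:gamma} are then indispensable.

\section{Connections to other identification strategies}

Several earlier analyses correspond to particular choices of $\mathcal R$.

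\begin{remark}
(Exclusion restrictions) Under monotonicity, cell $(z,z)$ mixes compliers with the stratum $u'=zz$, which is observed alone in cell $(1-z,z)$. For the mediator, principal ignorability gives $g_{zu'}=e_{u'}r_{zz}$, and the exclusion restriction gives $g_{zu'}=q_{1-z,z}$. For the outcome, they give $h_{zu'}=\mu_{zz}$ and $h_{zu'}=\mu_{1-z,z}$, respectively. Whichever is chosen, \eqref{eq:local} yields
\[
g_{z,10}=q_{zz}-g_{zu'},\qquad h_{z,10}=(q_{zz}\mu_{zz}-g_{zu'}h_{zu'})/g_{z,10}.
\]
When the densities are positive, all effects are therefore point identified under any of the sixteen combinations of choices, made by variable and by cell. The two uniform combinations are the strategies of \citet{cheng2023} and \citet{yamamoto2013}.
\end{remark}

\begin{remark}
(Treatment-induced confounding) Take $\Gamma_M=\Gamma_Y=1$ and assume positivity, but not monotonicity. Then the upper bound on $\E[Y_{1M_0}\mid X]$ maximizes $\sum_ue_u\int\mu_{1d_1}r_{0d_0}\dd\nu$ over couplings $e$ of the two laws of $D$. This is the transport problem of \citet{miles2017} and \citet{levis2026} for a finite confounder. Larger values of $\Gamma_M$ and $\Gamma_Y$ extend it to strata that are associated with the potential mediators and outcomes.
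\end{remark}

\begin{remark}\label{rem:med}
(Relaxing mediator ignorability) For a continuous mediator, Assumption \ref{a:med} can be made optional as well. Redefine $h_{zu}$ as the mean of $Y_{zM_z}$ given $(M_z,U,X)$, and let $h^\dagger_{zu}$ be the mean of $Y_{zM_{1-z}}$ given $(M_{1-z},U,X)$. Append $h^\dagger_{zu}\in[0,1]$ to $v$, and use it in place of $h_{zu}$ in the terms of \eqref{eq:formula} and $\ell_w$ with $z\ne z'$. Theorems \ref{thm:set} and \ref{thm:dual}(a) continue to hold. Indeed, the construction in their proof has $M_0\ne M_1$ almost surely, so we may reset $Y_{zm}=h^\dagger_{zU}(m,X)$ for $m\ne M_z$.
\end{remark}

\section{Estimation of the sharp bounds}\label{sec:est}

We now estimate $\bar\tau_w$ when the only optional restriction is that $U$ lies in a given set $\mathcal U$ of strata. This covers monotonicity, strong monotonicity and no restriction. The estimator combines the influence function of the mediation formula \citep{tchetgen2012} with a correction by dual variables, as used for linear programs by \citet{benmichael2025} and \citet{levis2026}.

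Fix $x$, and let $Q_z$ be the law of $(D,M,Y)$ given $Z=z$ and $X=x$. An \emph{allocation} $\sigma$ assigns an observation in arm $z$ to the strata of $\mathcal U$ in its cell, with probabilities $\sigma_{zu}(D,M,Y)$. It generates $v=(g,h)$ as follows: $g_{zu}$ is the mediator density of the mass assigned to $u$, and $h_{zu}$ is the mean outcome of that mass. The allocation also specifies default values of $h_{zu}$ for use where $g_{zu}=0$. Its \emph{imbalance} is the vector $c=(Q_1\sigma_{1u}-Q_0\sigma_{0u})_u$. By Lemma \ref{lem:split} below, the allocations with $c=0$ generate exactly the solutions of \eqref{eq:adm}.

Fix $C_0\ge0$. Call $(\sigma,\lambda)$, with $\lambda\in\R^{\mathcal U}$, a \emph{solution pair} at $Q$ if $\sigma$ has zero imbalance and
\begin{equation}\label{eq:pair}
\int\ell_w(\tilde v)\dd\nu+\lambda^{\top}\tilde c\le\int\ell_w(v)\dd\nu+C_0\|\tilde c\|_1^2
\end{equation}
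for the $(\tilde v,\tilde c)$ generated by every allocation. In particular, $\sigma$ attains the conditional bound. For a continuous mediator, a solution pair exists with $C_0=0$ whenever some coupling of the two laws of $D$ has support $\mathcal U$ (Lemma \ref{lem:exist}). Define
\[
\phi_z=\sum_u\sigma_{zu}\biggl\{\sum_{z'}w_u^{zz'}\frac{g_{z'u}}{g_{zu}}(Y-h_{zu})
+\sum_{z'}w_u^{z'z}h_{z'u}+(2z-1)\lambda_u\biggr\},
\]
where $g$ and $h$ are evaluated at $(M,X)$ and terms with $g_{zu}=0$ are omitted. With $\eta_z=Q_z\phi_z$, put
\[
\psi(O)=\frac{\phi_Z-\eta_Z(X)}{\pi_Z(X)}+\eta_0(X)+\eta_1(X).
\]

We cross-fit over a fixed number of folds of comparable size \citep{chernozhukov2018}. On each training sample, estimate $\pi$ and $Q$, compute a solution pair at $\widehat Q$, and form $\widehat\psi$ from these quantities. The estimator $\widehat\tau_w$ averages $\widehat\psi$ over the held-out observations. Let $\Delta(x)$ bound both $|\mathrm d\widehat Q_z/\mathrm dQ_z-1|$ and $|\mathrm dQ_z/\mathrm d\widehat Q_z-1|$ for $z=0,1$, and set
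\[
\delta(x)=\Delta(x)+|\widehat\pi_1-\pi_1|+\|\widehat\lambda-\lambda\|_\infty+\sum_zQ_z|\widehat\phi_z-\phi_z|.
\]
Below, expectations of $\Delta$ and $\delta$ are taken over a new $X$, and then maximized over folds.

\begin{theorem}\label{thm:est}
Suppose that measurable solution pairs exist at $Q$ and $\widehat Q$, and that $1/\pi_z$, $1/\widehat\pi_z$, $\phi$, $\widehat\phi$, $\lambda$, $\widehat\lambda$ and $\Delta$ are bounded by a constant. Then
\[
\widehat\tau_w-\bar\tau_w=O_p\bigl(n^{-1/2}+\E[\Delta\delta]\bigr).
\]
If $\E[\delta]=o_p(1)$ and $\E[\Delta\delta]=o_p(n^{-1/2})$, then $\sqrt n(\widehat\tau_w-\bar\tau_w)$ converges in law to $N(0,\mathrm{Var}\,\psi)$, and the sample variance of $\widehat\psi$ is consistent for $\mathrm{Var}\,\psi$.
\end{theorem}

Under these boundedness conditions, consistency needs only $\E[\Delta]=o_p(1)$, even if the propensity score is misspecified. If the solution pair is stable, in the sense that $\delta=O(\Delta+|\widehat\pi_1-\pi_1|)$, then $L_2$ rates of $o_p(n^{-1/4})$ for $\Delta$ and $\widehat\pi$ give normality. Stability is an assumption, and it can fail when the maximizing allocation is not unique.

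\section{Discussion}

We have described what mediator ignorability within principal strata identifies, both alone and together with pointwise restrictions that include monotonicity, principal ignorability and exclusion. The answer depends strongly on the design. In one-sided designs, the sharp bounds are trimmed means, and the population effects may need no principal ignorability at all. In two-sided designs, the composition of a treated cell can vary with the mediator, which makes the problem nonconvex and can remove all information about the complier cross-world mean.

Two limitations remain. Remark \ref{rem:med} does not cover mediators with atoms, for which $M_0$ and $M_1$ may be forced to coincide. In addition, the estimation result is narrower than the identification results. It does not treat finite $\Gamma_M$ or $\Gamma_Y$, it needs a consistent estimate of $Q$, and it does not retain the quadruple robustness that \citet{cheng2023} obtain under point identification.

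\clearpage
\section*{\centering Supplementary Material}
\appendix
\renewcommand{\thelemma}{S\arabic{lemma}}

\section{Proofs and technical details}

We use three classical results.
\begin{enumerate}
\item[(T1)] \emph{Convex order} \citep{strassen1965}. Let $G$ and $F$ be laws on $[0,1]$ with equal means and $\int(y-t)_+\dd G\le\int(y-t)_+\dd F$ for all $t$. Then $F=\int k(a,\cdot)\,G(\mathrm da)$ for a kernel $k$ such that $k(a,\cdot)$ has mean $a$.
\item[(T2)] \emph{Lyapunov--Aumann theorem} \citep{aumann1965}. Let $\nu$ be atomless. Let $m\mapsto A(m)\subset\R^N$ have Borel graph and nonempty compact values, bounded by an integrable function. The integrals of its measurable selections form a compact convex set, whose support function is the integral of the support functions of the $A(m)$.
\item[(T3)] \emph{Measurable selection} \citep[Propositions 7.47, 7.49 and 7.50]{bertsekas1978}. Let $f$ be a bounded Borel function on a Borel subset of a product of two Borel spaces. Its supremum over sections is universally measurable. For every $\varepsilon>0$, a universally measurable selection from the nonempty sections comes within $\varepsilon$ of the supremum, and attains it wherever it is attained.
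\end{enumerate}
Selections are made Borel by changing them on a null set.

\subsection{The exact identified set (Theorem \ref{thm:set})}

\begin{lemma}\label{lem:split}
Let $g_{zu}\ge0$ and $h_{zu}\in[0,1]$. Condition \eqref{eq:local} holds for a cell if and only if there are laws $G_{zu}$ on $[0,1]$ with means $h_{zu}$ such that
\begin{equation}\label{eq:mixture}
\sum_{u:\,d_z=d}g_{zu}G_{zu}=q_{zd}F_{zd}.
\end{equation}
When $q_{zd}>0$, we then have $g_{zu}G_{zu}(\mathrm dy)=\sigma_{zu}(y)q_{zd}F_{zd}(\mathrm dy)$ for nonnegative functions $\sigma_{zu}$ that sum to one.
\end{lemma}

\begin{proof}
Equation \eqref{eq:mixture} implies \eqref{eq:local} by Jensen's inequality. Conversely, if $q_{zd}>0$, apply (T1) to the law with mass $g_{zu}/q_{zd}$ at each $h_{zu}$, and set $G_{zu}=k(h_{zu},\cdot)$ where $g_{zu}>0$. Where $g_{zu}=0$, take the Bernoulli law with mean $h_{zu}$. The $\sigma_{zu}$ are Radon--Nikodym derivatives.
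\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:set}]
Let $G_{zu}(\cdot\mid m,x)$ be the law of $y_z(m,\epsilon)$ given $U=u$ and $X=x$. By Assumption \ref{a:med}, it is also the law of $Y_{zM_{z'}}$ given $M_{z'}=m$, $U=u$ and $X=x$, for either $z'$. This proves \eqref{eq:formula}. By Assumptions \ref{a:cons} and \ref{a:trt}, the law of $(D,M,Y)$ given $(Z=z,X)$ is that of $(D_z,M_z,Y_{zM_z})$ given $X$. Splitting this law by stratum shows that the densities $g_{zu}$ exist and satisfy \eqref{eq:mixture}. Hence $(e,v)$ is admissible.

Conversely, let $(e,v)$ be admissible. By \eqref{eq:local} and \eqref{eq:adm}, $e(x)$ is a probability vector. Choose laws $G_{zu}(\cdot\mid m,x)$ as in Lemma \ref{lem:split}, measurably by (T3). Draw $X$ from its observed law. Given $X$, draw $Z$ from $\pi(X)$ and, independently, $U$ from $e(X)$. Given these variables, draw $M_0$, $M_1$ and $\xi$ independently, where $M_z$ has density $g_{zU}(\cdot,X)/e_U(X)$ and $\xi$ is uniform on $(0,1)$. Put
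\[
\epsilon=(X,U,\xi),\qquad Y_{zm}=G_{zU}^{-1}(\xi\mid m,X),
\]
and define the observed variables by consistency. Assumptions \ref{a:cons}--\ref{a:med} hold by construction. The latent functions are $(e,v)$, so Assumption \ref{a:opt} holds. By \eqref{eq:mixture}, the observed law is the given one.
\end{proof}

\subsection{The sharp bounds (Theorem \ref{thm:dual} and Proposition \ref{prop:hard})}

Let $V(x,e)$ be the supremum of $\int\ell_w(v)\dd\nu$ over functions $v$ of $m$ that satisfy \eqref{eq:adm} at the given $(x,e)$.

\begin{lemma}\label{lem:cond}
We have $\bar\tau_w=\E[\sup_eV(X,e)]$. The bound is attained if the conditional bound is attained for almost every $x$.
\end{lemma}

\begin{proof}
Regard $v(\cdot,x)$ as a point of the Polish space of measurable functions of $m$, with convergence in a finite measure equivalent to $\nu$. The evaluation map on this space has a jointly Borel version. By Fubini's theorem, the triples $(x,e,v)$ satisfying \eqref{eq:adm} therefore form a Borel set. On this set $\int\ell_w(v)\dd\nu$ is Borel and bounded by $\|w\|_1$, and almost every $x$-section is nonempty. Now (T3) gives an admissible pair within $\varepsilon$ of the conditional supremum for almost every $x$, or attaining it when possible. The reverse inequality is immediate from \eqref{eq:formula}.
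\end{proof}

\begin{lemma}\label{lem:dual}
Let $A(m)\subset\R^N\times\R$ be as in (T2), but allow $\nu$ to have atoms. For $b\in\R^N$, let $V$ be the supremum of $\int t\dd\nu$ over selections $(a,t)$ with $\int a\dd\nu=b$, and let
\[
V^*=\inf_\lambda\Bigl\{\lambda^\top b+\int\max_{(a,t)\in A(m)}(t-\lambda^\top a)\dd\nu\Bigr\}.
\]
Then $V\le V^*$. Suppose that, for every $m$, the differences between $a$-components of points of $A(m)$ lie in one fixed subspace of dimension $k$. If $V^*>-\infty$, there is a measurable $(a,t)$ with integral $(b,V^*)$ that lies in $A(m)$ except at $k$ or fewer atoms, where it lies in $\conv A(m)$. In particular, $V=V^*$ when $\nu$ is atomless.
\end{lemma}

\begin{proof}
The inequality $V\le V^*$ follows by inserting a feasible selection in the integrand. Let $S_0$ be the set of integrals of selections over the atomless part of $\nu$, and let $S_j=\nu\{m_j\}\conv A(m_j)$ for the atoms $m_1,m_2,\dots$. By (T2), $\prod_{j\ge0}S_j$ is compact and convex. The integrable bound makes summation continuous on this product. Hence $S=\sum_jS_j$ is compact and convex, and its support function at $(-\lambda,1)$ is the integral in $V^*$.

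The function $f(a)=\max\{t:(a,t)\in S\}$ is concave and upper semicontinuous. It therefore equals its concave biconjugate, which gives $f(b)=V^*$, including when both are $-\infty$.

Suppose that $V^*>-\infty$. The sequences in $\prod_jS_j$ whose $a$-components sum to $b$ form a nonempty compact convex set. The sum of the $t$-components is maximized at an extreme point $(y_j)$ of this set. If $k+1$ coordinates $y_j$ were not extreme in their sets $S_j$, each could be moved in both directions along some nonzero vector. The $a$-components of these $k+1$ vectors are linearly dependent. A small nontrivial combination would thus move $(y_j)$ in both directions while preserving the constraint, contradicting extremality. So at most $k$ coordinates are not extreme. Extreme points of $\conv A(m_j)$ belong to $A(m_j)$, and $y_0$ is the integral of a selection. This gives the required $(a,t)$.
\end{proof}

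\begin{proof}[Proof of Theorem \ref{thm:dual}]
Fix $(x,e)$. If $\mathcal K(m,x,e)$ is empty on a set of positive measure, then $V(x,e)=V^*(x,e)=-\infty$. Otherwise apply Lemma \ref{lem:dual} to
\[
A(m)=\{(g,\ell_w(v)):v\in\mathcal K(m,x,e)\},\qquad b_{zu}=e_u.
\]
Selections of $A$ lift to selections of $\mathcal K$ by (T3). The vector $g$ has $2J^2$ coordinates and $2J$ prescribed cell totals, so $k=2J(J-1)$. We obtain $V\le V^*$, with equality for a continuous mediator. Since $\mathcal K$ has Borel graph and compact values, $V^*$ is Borel and $\tau_w^*$ is well defined. Lemma \ref{lem:cond} now gives the first claims of (a) and (b).

For the rest of (a), apply (T2) to the vector with coordinates $g_{zu}$ and $h_{zu}g_{z'u}$. Intersecting its set of integrals with the affine constraints $\int g_{zu}\dd\nu=e_u(x)$ shows that the conditional identified set is compact and convex. Thus the conditional bounds are attained, and any convex combination of two conditional values is feasible. Selecting measurably in $x$, as in Lemma \ref{lem:cond}, proves attainment and convexity.

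For the rest of (b), take the function given by Lemma \ref{lem:dual}. At an exceptional atom $m$, convexity of the projection provides a point of $\mathcal K(m,x,e)$ with the same $g$. Both the old and the new objective values lie between $-\sum(-w_u^{zz'})_+g_{z'u}$ and $\sum(w_u^{zz'})_+g_{z'u}$. The replacement therefore costs at most
\[
\nu\{m\}\sum_{z,z',u}|w_u^{zz'}|\,g_{z'u}\le\|w\|_1\max_z\Prob(M=m\mid Z=z,X=x).
\]
At most $2J(J-1)$ replacements make the function feasible. Take the supremum over $e$ and average over $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hard}]
Deciding whether positive integers $a_1,\dots,a_k$ can be divided into two groups with equal sums is NP-complete \citep{karp1972}. Given such integers, take $\pi_1=1/2$, $p_{11}=3/4$ and $p_{01}=1/2$. In every cell, let $M=j$ with probability $r_j=a_j/\sum_ia_i$, and let $Y$ be independent of $M$ with mean $1/3$.

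Let $s_j$ be the share of always-takers in cell $(1,1)$ at $M=j$. Admissibility requires $\sum_jr_js_j=2/3$, and the largest possible mean of these always-takers is $\min\{1,1/(3s_j)\}$. For $0\le s\le1$,
\[
\min\{1,1/(3s)\}\le4/3-s,
\]
with equality exactly when $s\in\{1/3,1\}$. Hence $\theta_{11}^{(10)}\le2/3$. Equality is possible exactly when the levels can be divided into two groups of probability $1/2$. The supremum is attained by compactness, and $\theta_{11}^{(00)}=1/3$. The upper bound on $\PNDE_{11}$ therefore reaches $1/3$ if and only if the division exists.
\end{proof}

\subsection{Results under monotonicity (Theorems \ref{thm:explicit} and \ref{thm:extremes})}

We fix $x$ throughout, and pass to marginal statements by measurable selection as in Lemma \ref{lem:cond}. We use the following elementary trimming fact. Over functions $0\le\sigma\le1$ with $\E[\sigma]=s$, the quantity $\E[\sigma A]$ fills the interval between the integrals of the quantile function of $A$ over $[0,s]$ and over $[1-s,1]$. Threshold rules, randomized at ties, attain the endpoints.

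\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Each cell contains at most two strata. Once mass $e_u$ in cell $(z,d_z)$ has been assigned to $u$, the remainder has the correct mass for the other stratum. Cells that do not contain $u$ can be split in proportion to the principal scores. By Lemma \ref{lem:split} and the trimming fact, the only constraints on stratum $u$ are thus
\[
g_{zu}=s_zq_{zd_z},\qquad(s_z,h_{zu})\in\mathcal T_{zd_z},\qquad\int s_zq_{zd_z}\dd\nu=e_u\qquad(z=0,1).
\]

(a) We have $e_u\PNIE_u(x)=\int h_{1u}(s_1q_{1d_1}-s_0q_{0d_0})\dd\nu$. Apply Lemma \ref{lem:dual} with multipliers $\alpha$ and $-\beta$ for the treated and control constraints. The integrand becomes
\[
(h_{1u}-\alpha)s_1q_{1d_1}+(\beta-h_{1u})s_0q_{0d_0},
\]
and maximizing over $s_0\in[0,1]$ gives the first formula.

Similarly, $e_u\PNDE_u(x)=\int(h_{1u}-h_{0u})s_0q_{0d_0}\dd\nu$. Use multipliers $\alpha$ and $\beta$, and write $s_0=\int\sigma\dd F_{0d_0}$ and $s_0h_{0u}=\int y\sigma\dd F_{0d_0}$. The maximum of $\int(h_{1u}-y-\beta)\sigma\dd F_{0d_0}$ over $0\le\sigma\le1$ is the integral of the positive part, which gives the second formula. Replacing $Y$ by $1-Y$ changes the sign of both effects. Theorem \ref{thm:dual}(a) shows that the identified sets are closed intervals.

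(b) Here $e_u=p_{1d_1}$, which forces $s_1=1$ and $h_{1u}=\mu_{1d_1}$ wherever $q_{1d_1}>0$. Thus $\theta_u^{(11)}(x)$ is the observed cell mean. The quantities $\theta_u^{(10)}(x)$ and $\PNDE_u(x)$ are the means of $A$ and $A-Y$ in an arbitrary subgroup forming a fraction $e_u/p_{0d_0}$ of cell $(0,d_0)$. The trimming fact applies.

(c) Here $g_{0u}=q_{01}$. Let $\sigma(M,Y)$ be the probability of being an always-taker in cell $(1,1)$. Since $h_{1u}\ge s_1h_{1u}$,
\[
e_u\theta_u^{(10)}(x)=\int h_{1u}q_{01}\dd\nu
\ge p_{11}\,\E[\sigma Y\rho\mid Z=1,D=1,X=x]\ge e_u\underline T_{1u}\{Y\rho\}.
\]
To attain equality, select the lowest values of $Y\rho$ and set $h_{1u}=0$ where $g_{1u}=0$. If the threshold is zero, then $h_{1u}=0$ wherever $q_{01}>0$. If it is positive, all units with $Y=0$ are selected. Because $\nu$ is atomless, ties among units with $Y=1$ can be broken by a subset of mediator values. At each $m$ we then have $s_1=1$ or $h_{1u}=0$. In either case both inequalities are equalities. The upper endpoint follows by using $1-Y$, and the intermediate values by Theorem \ref{thm:dual}(a).
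\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremes}]
(a) The proportional split $g_{zu}=e_ur_{zd_z}$, $h_{zu}=\mu_{zd_z}$ is always admissible, so any identified value is the Cheng--Li value. By Lemma \ref{lem:cond}, point identification holds if and only if it holds conditionally for almost every $x$. The population natural effects are identified exactly when $\E[Y_{1M_0}]$ is. We work on the common support of the mediator laws.

Suppose that $e_{10}e_{11}>0$. Split the control arm proportionally, and let $s(m)\in(0,1)$ be the share of compliers in cell $(1,1)$. There are at least two different such functions with the correct mass: a constant, and a small mean-zero perturbation of it. Because $F_{11}$ is nondegenerate, the choices
\[
h_{1,10}=\mu_{11}+(1-s)\gamma,\qquad h_{1,11}=\mu_{11}-s\gamma
\]
are feasible for every $\gamma(m)$ in an interval with zero in its interior. The quantities $\E[Y_{1M_0}\mid X=x]$, $e_{10}\PNIE_{10}(x)$ and $e_{11}\PNIE_{11}(x)$ depend on $\gamma$ through $\int\gamma\kappa\dd\nu$, where $\kappa$ equals, respectively,
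\[
(1-s)g_{0,10}-sg_{0,11},\qquad(1-s)(sq_{11}-g_{0,10}),\qquad-s\{(1-s)q_{11}-g_{0,11}\}.
\]
At each $m$, each expression vanishes for at most one $s\in(0,1)$. Hence, for one of the two share functions, $\kappa$ is not almost everywhere zero. Taking $\gamma=0$ and taking $\gamma$ with the sign of $\kappa$ give different values, so none of the three quantities is identified.

In all remaining cases, the treated cells that enter the quantity contain one stratum each, and so $h_{1u}=\mu_{1d_1}$. The only freedom is the share $t(m)$ of compliers in cell $(0,0)$, and it is present only if $e_{10}e_{00}>0$. Up to an additive constant and a sign, $\E[Y_{1M_0}\mid X=x]$, $e_{10}\PNIE_{10}(x)$ and $e_{00}\PNIE_{00}(x)$ then equal $\int ftq_{00}\dd\nu$, with $f=\mu_{11}-\mu_{10}$, $\mu_{11}$ and $\mu_{10}$, respectively. By the trimming fact, this integral is determined if and only if $f$ is almost surely constant. These are the stated conditions.

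(b) Suppose that \eqref{eq:separate} holds and $e_{10}>0$. Take $g_{1,10}$ proportional to $q_{11}$ on $H$ and zero elsewhere. Take $g_{0,10}$ proportional to $q_{00}$ on $H^c$ and zero elsewhere. Give every stratum the cell mean wherever its density is positive. Then $h_{1,10}$ may equal any constant in $[0,1]$ on $H^c$, and $\theta_{10}^{(10)}(x)$ equals that constant.

Conversely, suppose that the value $1$ is attained. Then $h_{1,10}=1$ almost everywhere on $\{g_{0,10}>0\}$. Since $Y<1$ almost surely, Lemma \ref{lem:split} gives $h_{1,10}<1$ on $\{g_{1,10}>0\}$. Thus $H=\{g_{1,10}>0\}$ satisfies \eqref{eq:separate}.

Finally, let the mediator be continuous and $e_{10}>0$. By (T2), some set $H$ has probability $e_{10}/p_{11}$ under both $r_{11}$ and $r_{00}$. It satisfies \eqref{eq:separate} if and only if $e_{10}/p_{11}+e_{10}/p_{00}\le1$. As $p_{11}=e_{10}+e_{11}$ and $p_{00}=e_{10}+e_{00}$, this is equivalent to $e_{10}^2\le e_{11}e_{00}$. When $r_{11}=r_{00}$, dividing the two inequalities in \eqref{eq:separate} by $p_{11}$ and $p_{00}$ and adding them proves necessity.
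\end{proof}

\subsection{The cross-fitted estimator (Theorem \ref{thm:est})}

\begin{lemma}\label{lem:exist}
If the mediator is continuous and some coupling of the two laws of $D$ has support $\mathcal U$, then a solution pair exists with $C_0=0$.
\end{lemma}

\begin{proof}
By (T2), the pairs $(c,\int\ell_w(v)\dd\nu)$ generated by allocations form a compact convex set. Its upper boundary $f(c)$ is concave. The domain of $f$ is a linear image of the product of simplices in which the masses $(Q_z\sigma_{zu})_{z,u}$ vary. The coupling gives a relative interior point of that product with image $c=0$. Hence $f$ has a supergradient $-\lambda$ at zero. Any allocation attaining $f(0)$ completes the pair.
\end{proof}

Write $Q\phi=Q_0\phi_0+Q_1\phi_1$. For a solution pair at $Q$, direct integration gives $Q\phi=\int\ell_w(v)\dd\nu$, which is the conditional bound.

\begin{lemma}\label{lem:rem}
Let $(\sigma,\lambda)$ and $(\sigma',\lambda')$ be solution pairs at $Q$ and $Q'$, with associated functions $\phi$ and $\phi'$. Suppose that both density ratios between $Q_z$ and $Q_z'$ are within $\Delta$ of one. Then
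\[
|Q\phi'-Q\phi|\le B+\Delta\,Q|\phi'-\phi|,\qquad
B=(2\|w\|_1+4C_0)\Delta^2+2\Delta\|\lambda'-\lambda\|_\infty.
\]
\end{lemma}

\begin{proof}
Let $\tilde v=(\tilde g,\tilde h)$ and $\tilde c$ be generated by $\sigma$ under $Q'$. Then $g_{zu}$ and $\tilde g_{zu}$ vanish together, $|\tilde g_{zu}-g_{zu}|\le\Delta g_{zu}$, and $\|\tilde c\|_1\le2\Delta$. At each $m$, the function $\sigma_{zu}(Y-h_{zu})$ integrates to zero under $Q_z$ and to $\tilde g_{zu}(\tilde h_{zu}-h_{zu})$ under $Q'_z$. These integrals differ by at most $\Delta\tilde g_{zu}$, so $|\tilde h_{zu}-h_{zu}|\le\Delta$. Where $g_{zu}=0$, both means equal the default value. Integrating the definition of $\phi$ gives
\[
Q'\phi=\int\ell_w(\tilde v)\dd\nu+\lambda^\top\tilde c
+\sum_{z,z',u}w_u^{zz'}\int_{g_{zu}>0}(\tilde h_{zu}-h_{zu})
\Bigl(g_{z'u}\frac{\tilde g_{zu}}{g_{zu}}-\tilde g_{z'u}\Bigr)\dd\nu.
\]
The last factor is at most $2\Delta g_{z'u}$ in absolute value, so the sum is at most $2\|w\|_1\Delta^2$. By \eqref{eq:pair} at $Q'$,
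\[
\int\ell_w(\tilde v)\dd\nu+(\lambda')^\top\tilde c\le Q'\phi'+4C_0\Delta^2.
\]
Together these give $Q'\phi-Q'\phi'\le B$. By symmetry, $Q\phi'-Q\phi\le B$. The two left-hand sides add up to $(Q-Q')(\phi'-\phi)$, which is at least $-\Delta Q|\phi'-\phi|$. Hence $Q\phi'-Q\phi\ge-B-\Delta Q|\phi'-\phi|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:est}]
By Lemma \ref{lem:cond}, $\E[\psi]=\E[Q\phi]=\bar\tau_w$. Conditionally on a training sample,
\[
\E[\widehat\psi]-\bar\tau_w=\E[Q\widehat\phi-Q\phi]
+\sum_z\E\Bigl[\Bigl(\frac{\pi_z}{\widehat\pi_z}-1\Bigr)(Q_z-\widehat Q_z)\widehat\phi_z\Bigr].
\]
Lemma \ref{lem:rem} bounds the first term by a constant times $\E[\Delta\delta]$. The second has the same bound, because $|(Q_z-\widehat Q_z)\widehat\phi_z|\le\Delta\|\widehat\phi\|_\infty$. As $\widehat\psi$ is bounded, its average over the held-out fold has conditional variance $O(n^{-1})$. This proves the rate.

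Next, $|\widehat\eta_z-\eta_z|\le\Delta\|\widehat\phi\|_\infty+Q_z|\widehat\phi_z-\phi_z|$. Boundedness therefore gives $\E[(\widehat\psi-\psi)^2]\le C\,\E[\delta]$ for a constant $C$. Under the additional conditions, Chebyshev's inequality, applied conditionally within each fold, yields
\[
\widehat\tau_w-\bar\tau_w=\frac1n\sum_{i=1}^n\{\psi(O_i)-\bar\tau_w\}+o_p(n^{-1/2}).
\]
The central limit theorem gives normality. The $L_2$ convergence of $\widehat\psi$ to $\psi$ and the law of large numbers give consistency of the sample variance.
\end{proof}

\end{document}
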